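\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,times,float}
\usepackage[hidelinks]{hyperref}
\floatstyle{boxed}
\newfloat{constr}{htb}{lop}
\floatname{constr}{Construction}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\enc}{\mathsf{Enc}}
\newcommand{\dec}{\mathsf{Dec}}
\newcommand{\acc}{\mathsf{Acc}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sM}{\mathsf{M}}
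\newcommand{\sR}{\mathsf{R}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\dn}[1]{\|#1\|_\diamond}

\title{Optimal Quantum Non-Malleable Coding Against Tampering\\ with Classical and Quantum Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A non-malleable code (Dziembowski, Pietrzak and Wichs, ICS~2010) ensures that a tampered codeword decodes to the original message or to something unrelated to it. Against arbitrary families of $2^{2^{\alpha n}}$ functions on $n$ bits, the best possible rate is $1-\alpha$. For quantum codewords and families of that many channels, the strongest known result (Broadbent, Kapshikar and Rochette, 2026) requires $\alpha<1$ and encodes classical messages at rates below $(1-\alpha)/2$.

\smallskip
We determine how large the family and the rate can be in the quantum setting. Our codes protect quantum messages, which may be entangled with an outside system.
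\begin{enumerate}
\item The capacity is $\min\{1,2-\alpha\}$ for every $\alpha\le 2$. At constant error, we find the optimal message length up to an additive constant. The same formula gives the capacity against quantum circuits of size $2^{\alpha n}$.
\item If the channels have output min-entropy at least $\beta n$, the stronger goal of tamper detection is achievable for $\alpha<1+\beta$ and impossible for $\alpha>1+\beta$. The threshold is thus $1$ for general channels and $2$ for unitaries.
\item Positive rate remains possible for every $\alpha<2$ against an adversary holding $2^{\alpha n}$ \emph{qubits} of advice about the code. The capacity is then at most $1-\alpha/2$, with equality for $\alpha\ge4/3$ (and for $\alpha\ge 2/3$ if messages are classical).
\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}

A non-malleable code, in the sense of Dziembowski, Pietrzak and Wichs~\cite{DPW}, protects a stored message without any secret key. An attacker who knows the code may modify the codeword, and may succeed in destroying the message or replacing it with another one. What she must not be able to do is turn it into a \emph{related} message.

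In the quantum version of the problem, $k$ message qubits are encoded into $n$ qubits, to which the attacker applies a channel $\Phi$. Non-malleability asks that the composition $\dec\circ\Phi\circ\enc$ be close to a mixture of the identity channel and a channel with constant output. If that constant output is always the rejection symbol $\perp$, the code is called \emph{tamper-detecting}. Neither property can hold for every $\Phi$, because an unrestricted attacker can run the decoder and the encoder herself. One therefore fixes a family $\cF$ of channels in advance. The most general restriction is a bound on the size of $\cF$. Equivalently, the attacker has unlimited computing power but only $\log|\cF|$ bits of advice about the code.

For classical codewords, the effect of this restriction is understood. Non-malleable codes exist whenever $|\cF|\le2^{2^{\alpha n}}$ with $\alpha<1$~\cite{DPW}, and Cheraghchi and Guruswami~\cite{CG1} proved that the optimal rate is $1-\alpha$. Tamper detection needs further hypotheses, since a constant function can overwrite the codeword with a valid one~\cite{JW}.

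Much of the work on quantum codewords concerns split-state attackers~\cite{ABJ,BGJR,BB}. Families of bounded size were considered by Boddu and Kapshikar~\cite{BK}, for unitary tampering, and by Broadbent, Kapshikar and Rochette~\cite{BKR1}, for channels of bounded Kraus rank and $\alpha<1/2$. The closest work to ours is a recent paper of the latter authors~\cite{BKR2}. It shows that for \emph{every} family with $\alpha<1$, a Haar-random code for classical messages is tamper-detecting at rates below $(1-\alpha)/2$. For channels far from the identity and $\alpha<1/2$, it also shows that the decoder almost always rejects. These results leave two basic questions open: how large can $\cF$ be, and what is the best rate?

\subsection{Our results}

We answer both questions, and then consider attackers whose advice is quantum. Our codes come from the probabilistic method and are not efficient. Efficient codes against circuits of a fixed polynomial size are given in~\cite{BKR2}.

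\subsubsection{Families of bounded size}

\begin{thm}\label{thm:i1}
Let $0\le\alpha\le2$. The capacity of non-malleable coding against families of at most $2^{2^{\alpha n}}$ channels on $n$ qubits is $\min\{1,2-\alpha\}$, for quantum as well as classical messages. Every smaller rate is achievable with error $2^{-\Omega(n)}$. For $\alpha>2$, not even one classical bit can be protected.
\end{thm}

The theorem follows from Theorems~\ref{thm:exist} and~\ref{thm:attack}. Together they show that for $|\cF|\le 2^{2^\ell}$ and small constant error, the optimal message length is $\min\{n,2n-\ell\}\pm O(1)$. At $\alpha=1$, where the classical capacity vanishes, the quantum capacity is still $1$.

The code appends a maximally mixed pad to the message and applies a random isometry. Without the pad this is the code of~\cite{BK,BKR1,BKR2}, and the pad plays the role of the many codewords per message in~\cite{CG1}. It is needed beyond $\alpha=1$, since $O(2^n)$ bits of advice are enough to describe a pure codeword and to test for it.

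The difficulty is that a union bound on detection cannot work for $\alpha>1$, because the attacker can then prepare valid codewords. We argue geometrically instead. For a fixed channel, half of all isometries have two simple properties: the channel is detected, and no low-dimensional part of its output depends on the message. By concentration of measure, all but a doubly exponentially small fraction of isometries are close to one of these in Hilbert--Schmidt norm. The difference between the two isometries is a low-rank operator plus an operator of small norm. Our main lemma shows that such a perturbation preserves non-malleability, although it may ruin detection. The low-rank part is the counterpart of the ``heavy elements'' of~\cite{CG1}.

\subsubsection{Tamper detection}

The \emph{output entropy} of a channel is the min-entropy of its output on the maximally mixed state. This parameter determines how far tamper detection can be pushed.

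\begin{thm}\label{thm:i2}
Let $0\le\beta\le1$, and consider families of at most $2^{2^{\alpha n}}$ channels, each of output entropy at least $\beta n$. If $\alpha<1+\beta$, then tamper-detecting codes for quantum messages exist at every rate below $\min\{1,2-\alpha\}$, with error $2^{-\Omega(n)}$. If $\alpha>1+\beta$, then for some such family tamper detection is impossible even for one classical bit.
\end{thm}

This follows from Theorems~\ref{thm:exist} and~\ref{thm:detattack}. Taking $\beta=0$ raises the rate of~\cite{BKR2} from $(1-\alpha)/2$ to $1$ and shows that their range $\alpha<1$ is optimal for detection. In our codes, the probability that the message survives equals the entanglement fidelity of the channel, up to the error. Channels far from the identity are therefore rejected for every $\alpha<1$, and for every $\alpha<2$ if they are unital. Reaching $\alpha<1$ for this strict form of detection was posed as an open problem in~\cite{BKR1}, and the best previous range was $\alpha<1/2$~\cite{BKR2}.

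\subsubsection{Quantum advice}

An attacker may also hold a quantum state that depends on the code, such as a supply of valid codewords. Detection is then impossible with just $n$ qubits of advice. Non-malleability survives.

\begin{thm}\label{thm:i3}
Let $0\le\alpha\le2$. Against attackers with $2^{\alpha n}$ qubits of advice, the capacity of non-malleable coding is at most $1-\alpha/2$. It is at least $\min\{1/3,\,1-\alpha/2\}$ for quantum messages and at least $\min\{2/3,\,1-\alpha/2\}$ for classical messages.
\end{thm}

This is proved in Section~\ref{sec:advice}. Quantum advice thus leaves the threshold at $\alpha=2$, but it halves the capacity for $4/3\le\alpha<2$. We do not determine the capacity with quantum advice for $0<\alpha<4/3$ (for classical messages, $0<\alpha<2/3$).

\section{Preliminaries}

\subsection{Notation}

We write $D:=2^n$ and $K:=2^k$, where $k\ge1$. The message and codeword spaces are $\sM:=\CC^K$ and $\sC:=\CC^D$. Logarithms are binary, and $c,C>0$ denote absolute constants that may change from line to line. The operator, Hilbert--Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$. A \emph{contraction} is an operator of norm at most $1$. For $\sigma\succeq0$, we write $\rep_\sigma$ for the map $\rho\mapsto\Tr(\rho)\,\sigma$.

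The diamond norm $\dn{\Xi}$ of a linear map is the maximum of $\|(\id_\sR\otimes\Xi)(\ket\psi\bra{\psi'})\|_1$ over unit vectors $\psi,\psi'$, where $\sR$ is a copy of the input space. If $\Xi$ preserves Hermiticity, one may take $\psi=\psi'$. By duality, $\dn\Xi$ is then also the maximum of $\|(\id_\sR\otimes\Xi^\dagger)(X)\|$ over Hermitian contractions $X$. See~\cite[Section~3.3]{Wat} for these facts. The remaining tools are collected in the appendix.

\subsection{Definitions}

\begin{defn}[Coding schemes]
A coding scheme of rate $k/n$ is a pair of channels, $\enc$ from $\sM$ to $\sC$ and $\dec$ from $\sC$ to $\sM\oplus\CC\ket{\perp}$, such that $\dec\circ\enc=\id$.
\end{defn}

The next definition is the usual one for quantum messages with an external reference (cf.~\cite{BGJR,BB}).

\begin{defn}[Non-malleability]\label{def:nm}
A coding scheme is \emph{non-malleable} with error $\eps$ against a family $\cF$ of channels on $\sC$ if for every $\Phi\in\cF$ there are $p\in[0,1]$ and a state $\omega$ on $\sM\oplus\CC\ket\perp$ such that
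\[
\tfrac12\,\dn{\dec\circ\Phi\circ\enc-p\cdot\id-(1-p)\,\rep_\omega}\le\eps .
\]
It is \emph{tamper-detecting} with error $\eps$ if one can always take $\omega=\proj\perp$.
\end{defn}

Our attacks apply even to the following weaker object, which is obtained from any coding scheme by encoding basis states and measuring the decoder's output.

\begin{defn}[Classical messages]\label{def:cl}
A \emph{scheme for classical messages} consists of states $\rho_s$ on $\sC$, for $s\in\{0,1\}^k$, and a measurement $(M_y)$ with outcomes $y\in\{0,1\}^k\cup\{\perp\}$, such that $\Tr(M_s\rho_s)\ge0.99$ for all $s$. It is non-malleable with error $\eps$ if for every $\Phi\in\cF$ there are $p\in[0,1]$ and a distribution $\mu$ with the following property. For every $s$, the outcome on $\Phi(\rho_s)$ is within statistical distance $\eps$ of a variable that equals $s$ with probability $p$ and is drawn from $\mu$ otherwise. It is tamper-detecting if $\mu$ can be taken to be supported on $\perp$.
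\end{defn}

Since $0.99K\le\sum_s\Tr M_s\le D$, every such scheme has $k\le n$. The \emph{capacity} for a class of families is the supremum of the rates achievable against each family in the class, with error tending to zero as $n\to\infty$.

\begin{defn}
If $\Phi$ has Kraus operators $L_i$, its \emph{entanglement fidelity} is $F_e(\Phi):=D^{-2}\sum_i|\Tr L_i|^2$. Its \emph{output entropy} is $-\log\|\Phi(I/D)\|$.
\end{defn}

\section{Existence of optimal coding schemes}\label{sec:exist}

\subsection{The construction}

The scheme is described in Construction~\ref{constr}. It satisfies $\dec_V\circ\enc_V=\id$ for every isometry $V$.

\begin{constr}
\caption{Random coding scheme with a mixed pad.}\label{constr}
\begin{itemize}
\item \emph{Given:} Integers $n$, $k$ and $T\ge1$ with $N:=KT\le D$. Let $\sG:=\CC^T$.
\item \emph{Sampling:} Draw a Haar-random $D\times D$ unitary $U$. Let $V\colon\sM\otimes\sG\to\sC$ be the isometry formed by its first $N$ columns.
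\item \emph{Encoder:} $\enc_V(\rho):=V(\rho\otimes I/T)V^\dagger$.
\item \emph{Decoder:} $\dec_V(X):=\acc_V(X)+\Tr[(I-VV^\dagger)X]\,\proj\perp$, where $\acc_V(X):=\Tr_\sG[V^\dagger XV]$.
\end{itemize}
\end{constr}

\subsection{Analysis}

\begin{thm}\label{thm:exist}
There is an absolute constant $C_0$ such that the following holds. Let $\cF$ be a finite family of channels on $\sC$, let $\eps,\eta\in(0,1/2)$, and put $\ell:=\log\log(2|\cF|/\eta)$. Suppose that
\begin{equation}\label{eq:k}
k\le\min\{\,n-2\log(1/\eps),\ 2n-\ell-6\log(1/\eps)\,\}-C_0 .
\end{equation}
Then, for a suitable $T$, Construction~\ref{constr} has both of the following properties with probability at least $1-\eta$.
\begin{enumerate}
\item It is non-malleable against $\cF$ with error $\eps$.
\item If all channels in $\cF$ have output entropy at least $h$, where $\ell\le n+h-3\log(1/\eps)-C_0$, then it is tamper-detecting against $\cF$ with error $\eps$.
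\end{enumerate}
In both cases, Definition~\ref{def:nm} is satisfied with $p=F_e(\Phi)$.
\end{thm}

Until the final union bound, we fix one channel $\Phi$ with Kraus operators $L_i$. Let $W:=\sum_iL_i\otimes\ket i$ be its Stinespring isometry from $\sC$ to $\sC\otimes\sE$, and set
\[
\sigma:=\Phi(I/D),\qquad \ket e:=\frac1D\sum_i\Tr(L_i)\ket i,\qquad p:=\|e\|^2=F_e(\Phi)\le 1.
\]

\begin{defn}[Typical isometries]
Let $\delta\in(0,1)$ and let $r\ge0$ be an integer. An isometry $V$ is \emph{$(\delta,r)$-typical} if
\begin{enumerate}
\item[(T1)] $\|(V^\dagger\otimes I)WV-I\otimes\ket e\|\le\delta$, and
\item[(T2)] for every contraction $B\colon\sC\to\CC^r$, the map $\rho\mapsto B\big(\Phi(\enc_V(\rho))-\Tr(\rho)\sigma\big)B^\dagger$ has diamond norm at most $\delta$. (This is vacuous for $r=0$.)
\end{enumerate}
\end{defn}

We first show that typical isometries are common, and then that every isometry near a typical one gives a non-malleable scheme.

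\subsubsection*{Half of all isometries are typical}

The next three lemmas combine concentration with nets, as in~\cite{HLSW}.

\begin{lem}[Detection]\label{lem:det}
With probability at least $3/4$, condition (T1) holds with $\delta=C\sqrt{N/D}$.
\end{lem}

\begin{proof}
Let $W_0:=W-I\otimes\ket e=\sum_iA_i\otimes\ket i$. Each $A_i$ is the traceless part of $L_i$, so $\sum_i\|A_i\|_2^2\le D$. Also $\|W_0\|\le2$. The operator in (T1) equals $(V^\dagger\otimes I)W_0V$.

Fix a unit vector $x\in\sM\otimes\sG$, and let $g(U):=\|(V^\dagger\otimes I)W_0Vx\|$. Extend $x$ to an orthonormal basis, and let $v_1=Vx,v_2,\dots,v_N$ be its image under $V$. For traceless $A$, the second moment of a uniform unit vector gives
\[
\E|\bra{v_1}A\ket{v_1}|^2=\frac{\|A\|_2^2}{D(D+1)}.
\]
For $j>1$, the vector $v_j$ is uniform in $v_1^\perp$ given $v_1$. Hence
\[
\E|\bra{v_j}A\ket{v_1}|^2=\frac1{D-1}\Big(\frac{\|A\|_2^2}{D}-\frac{\|A\|_2^2}{D(D+1)}\Big)=\frac{\|A\|_2^2}{D^2-1}.
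\]
It follows that $\E g^2\le ND/(D^2-1)\le2N/D$. The function $g$ is $4$-Lipschitz, so Proposition~\ref{prop:conc} gives $\Pr[g>\sqrt{2N/D}+t]\le\exp(-cDt^2)$. Take $t=C\sqrt{N/D}$ and a union bound over a $1/2$-net of at most $5^{2N}$ unit vectors $x$.
\end{proof}

The following is a decoupling bound (cf.~\cite{Dup}) that holds for all inputs at once.

\begin{lem}[Leakage]\label{lem:leak}
Let $1\le r\le T$, and let $\Lambda$ be a completely positive, trace non-increasing map from $\sC$ to $\CC^r$. Put $\lambda:=\Lambda(I/D)$ and $f(U):=\dn{\Lambda\circ\enc_V-\rep_\lambda}$. Then for all $t>0$,
\[
\Pr[f>Cr/T+t]\le2\exp(-cDTt^2).
\]
\end{lem}

\begin{proof}
By \eqref{eq:enc}, the function $f$ is $(2/\sqrt T)$-Lipschitz. By \eqref{eq:blow}, it is therefore enough to show that $f\le Cr/T$ with probability at least $1/2$.

Let $J:=\sum_{a,b}\ket a\bra b\otimes\Lambda(\enc_V(\ket a\bra b))$ be the Choi matrix, so that $\E J=I\otimes\lambda$. Let $\nu:=\lambda+I/r$ and
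\[
H:=(I\otimes\nu^{-1/2})(J-I\otimes\lambda)(I\otimes\nu^{-1/2}).
\]
Every unit vector in $\sR\otimes\sM$ has the form $(X\otimes I)\sum_a\ket{a,a}$ with $\|X\|_2=1$. On this input, $\id\otimes(\Lambda\circ\enc_V-\rep_\lambda)$ outputs $(X\otimes\nu^{1/2})H(X\otimes\nu^{1/2})^\dagger$. Thus $f\le\|H\|\Tr\nu\le2\|H\|$.

To bound $\|H\|$, fix a unit vector $z\in\CC^K\otimes\CC^r$ and let $x:=(I\otimes\nu^{-1/2})z$. Then $\|x\|^2\le r$, and $m:=\bra xI\otimes\lambda\ket x\le1$. Let $g(V):=\bra xJ\ket x^{1/2}$, so that $\bra zH\ket z=g^2-m$ and $\E g^2=m$. Writing $y_j:=\sum_a\ket a\otimes V\ket{a,j}$, we have
\[
g(V)^2=\frac1T\sum_{j=1}^T\bra{y_j}\,(\id\otimes\Lambda^\dagger)(\proj x)\,\ket{y_j},
\qquad
0\preceq(\id\otimes\Lambda^\dagger)(\proj x)\preceq rI .
\]
So $g$ extends to a seminorm on matrices with $g(V)\le\sqrt{r/T}\,\|V\|_2$. In particular, $g$ is $\sqrt{r/T}$-Lipschitz, and Proposition~\ref{prop:conc} gives
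\[
\Pr[|g-\E g|>u]\le2\exp(-cDTu^2/r).
\]
Integrating this bound shows that $|\E g-\sqrt m|\le\sqrt{\operatorname{Var}g}\le C\sqrt{r/(DT)}$.

Take $u=Cr\sqrt{K/(DT)}$, which is at most $Cr/T$ because $KT\le D$. Apply a union bound over a $1/4$-net of at most $9^{2Kr}$ unit vectors $z$. With probability at least $1/2$, we get $|g-\sqrt m|\le Cr/T$ throughout the net. Since $m\le1$ and $r\le T$, this implies $|g^2-m|\le Cr/T$ on the net, and hence $\|H\|\le Cr/T$.
\end{proof}

\begin{lem}[Leakage into all subspaces]\label{lem:all}
Let $1\le r\le T$. With probability at least $3/4$, condition (T2) holds with $\delta=C\sqrt{r/T}$.
\end{lem}

\begin{proof}
Let $\Xi:=\Phi\circ\enc_V-\rep_\sigma$, and let $q(B,B')$ be the map $\rho\mapsto B\,\Xi(\rho)B'^\dagger$. We must bound $m:=\max_{\|B\|\le1}\dn{q(B,B)}$. The polarization identity
\[
q(B,B')=\frac14\sum_{j=0}^3i^j\,q(B+i^jB',B+i^jB')
\]
shows that $\dn{q(B,B')}\le4m$ for contractions $B,B'$. So for contractions with $\|B-B_0\|\le1/16$,
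\[
\dn{q(B,B)-q(B_0,B_0)}\le\dn{q(B-B_0,B)}+\dn{q(B_0,B-B_0)}\le m/2 .
\]
Hence $m$ is at most twice the maximum over a $1/16$-net of contractions, which has at most $33^{2Dr}$ elements. For each $B$ in the net, apply Lemma~\ref{lem:leak} to $\Lambda(X)=B\Phi(X)B^\dagger$ with $t=C\sqrt{r/T}$. A union bound completes the proof.
\end{proof}

\subsubsection*{Non-malleability is stable under perturbation}

\begin{lem}[Stability]\label{lem:stable}
Suppose that $r\le\delta^2T$ and that $V$ is $(\delta,r)$-typical. Let $V'$ be any isometry with $\|V'-V\|_2\le\delta\sqrt{r+1}$. Then there is $\gamma\succeq0$ with $\Tr\gamma\le4r\|\sigma\|$ such that
\[
\dn{\acc_{V'}\circ\Phi\circ\enc_{V'}-p\cdot\id-\rep_\gamma}\le19\delta .
\]
\end{lem}

\begin{proof}
Since $r+1\le2T$, inequality \eqref{eq:enc} lets us replace $\enc_{V'}$ by $\enc_V$ at a cost of $3\delta$. In the notation of Proposition~\ref{prop:gamma}, with $\sG\otimes\sE$ traced out,
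\[
\acc_{V'}\circ\Phi\circ\enc_V=\Gamma(Y,Y),\qquad Y:=(V'^\dagger\otimes I)WV .
\]
The $(r+1)$-st largest singular value of $V'-V$ is at most $\|V'-V\|_2/\sqrt{r+1}\le\delta$. Truncating the singular value decomposition therefore gives
\[
V'^\dagger=V^\dagger+Z+Z',\qquad\rank Z\le r,\quad\|Z\|\le2,\quad\|Z'\|\le\delta .
\]
By (T1), we can write $Y=Y_1+Y_2+Y_3$, where
\[
Y_1:=I\otimes\ket e,\qquad Y_2:=(Z\otimes I)WV,\qquad\|Y_3\|\le2\delta .
\]
We expand $\Gamma(Y,Y)$ accordingly and bound the terms using Proposition~\ref{prop:gamma}.

\emph{Terms involving $Y_3$.} These sum to $\Gamma(Y_3,Y)+\Gamma(Y_1+Y_2,Y_3)$. As $\|Y\|\le1$ and $\|Y_1+Y_2\|\le3$, their total diamond norm is at most $8\delta$.

\emph{The identity term.} We have $\Gamma(Y_1,Y_1)=p\cdot\id$.

\emph{The cross terms.} Let $F:=(I\otimes\bra e)Y_2=Z(I\otimes\bra e)WV$, an operator on $\sM\otimes\sG$. Carrying out the trace over $\sE$ gives $\Gamma(Y_2,Y_1)=\Gamma(F,I)$ and $\Gamma(Y_1,Y_2)=\Gamma(I,F)$, where now only $\sG$ is traced out. Since $F$ has rank at most $r$ and norm at most $2$, we have $\|F\|_2/\sqrt T\le2\sqrt{r/T}\le2\delta$. The two terms contribute at most $4\delta$.

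\emph{The low-rank term.} We have $\Gamma(Y_2,Y_2)(\rho)=\Tr_\sG[Z\,\Phi(\enc_V(\rho))Z^\dagger]$. Factor $Z=Z_1B$, where $B\colon\sC\to\CC^r$ is a contraction and $\|Z_1\|\le2$. By (T2), this term is within $4\delta$ of $\rep_\gamma$ for $\gamma:=\Tr_\sG[Z\sigma Z^\dagger]$. Moreover, $\Tr\gamma\le\|Z\|_2^2\|\sigma\|\le4r\|\sigma\|$.

The total error is $3\delta+8\delta+4\delta+4\delta=19\delta$.
\end{proof}

\subsubsection*{Setting up the parameters}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
By Lemmas~\ref{lem:det} and~\ref{lem:all}, there is a constant $C_1\ge1$ such that $V$ is $(\delta,r)$-typical with probability at least $1/2$ whenever
\begin{equation}\label{eq:need}
N\le\delta^2D/C_1\qquad\text{and}\qquad r\le\delta^2T/C_1 .
\end{equation}
With $c_1$ as in \eqref{eq:blow}, set
\[
\delta:=\frac\eps{40},\qquad r:=\Big\lfloor\frac{2^\ell}{c_1\delta^2D}\Big\rfloor,\qquad T:=1+\Big\lfloor\frac{C_1r}{\delta^2}\Big\rfloor .
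\]
The second condition in \eqref{eq:need} is immediate. For the first, note that $N\le K+C_1K2^\ell/(c_1\delta^4D)$. By \eqref{eq:k}, both summands are at most $\delta^2D/(2C_1)$ when $C_0$ is large enough.

Fix $\Phi\in\cF$. The unitaries whose first $N$ columns are typical for $\Phi$ form a closed set of measure at least $1/2$. By \eqref{eq:blow}, the sampled unitary lies within distance $\delta\sqrt{r+1}$ of this set except with probability
\[
2\exp(-c_1D\delta^2(r+1))\le2\exp(-2^\ell)\le\eta/|\cF| .
\]
So with probability at least $1-\eta$, Lemma~\ref{lem:stable} applies to the sampled isometry, in the role of $V'$, for every $\Phi\in\cF$. Proposition~\ref{prop:complete} then gives non-malleability with error $38\delta\le\eps$. It also gives tamper detection with error $19\delta+4r2^{-h}$. Under the hypothesis of the second item, $r\le\eps2^h/8$ for large $C_0$, so this error is at most $\eps$ as well.
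\end{proof}

\section{Limits on the rate and the family size}\label{sec:limits}

In this section, schemes are for classical messages (Definition~\ref{def:cl}). Let $P_s$ be the projector onto the eigenspaces of $M_s$ with eigenvalue at least $1/2$. Then $P_s/2\preceq M_s\preceq(I+P_s)/2$. For $s'\ne s$, this gives
\begin{equation}\label{eq:P}
\rank P_s\le2\Tr M_s,\qquad\Tr(P_s\rho_s)\ge0.98,\qquad\Tr(P_s\rho_{s'})\le0.02 .
\end{equation}

\subsection{An attack on non-malleability}

For a projector $P$ and unit vectors $u,u'$, consider the channel
\[
\Phi_{P,u,u'}(X):=\Tr[PX]\,\proj{u'}+\Tr[(I-P)X]\,\proj u .
\]

\begin{lem}\label{lem:swap}
For every scheme with message length at least $k$, there are $P,u,u'$ with $1\le\rank P\le2D/K$ such that the following holds. If a channel's output is within trace distance $0.05$ of that of $\Phi_{P,u,u'}$ on every state, then the scheme has non-malleability error greater than $2/5$ against that channel.
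\end{lem}

\begin{proof}
Since $\sum_s\Tr M_s\le D$, some message $s$ has $\Tr M_s\le D/K$. Take $P:=P_s$ and any $s'\ne s$. Let $u$ and $u'$ be top eigenvectors of $M_s$ and $M_{s'}$; their eigenvalues are at least $0.99$. By \eqref{eq:P}, the channel $\Phi_{P,u,u'}$ turns $s$ into $s'$, and $s'$ into $s$, each with probability at least $0.97$. For the approximating channel, both probabilities are at least $0.92$. Non-malleability with error $\eps$ thus requires $\mu(s),\mu(s')\ge0.92-\eps$, which forces $\eps\ge0.42$.
\end{proof}

\begin{thm}\label{thm:attack}
For $1\le k\le n$, there is a family $\cF$ with $\log\log|\cF|\le2n-k+6$ against which every scheme with message length at least $k$ has non-malleability error greater than $2/5$.
\end{thm}

\begin{proof}
Let $r:=2D/K$. Every projector of rank at most $r$ equals $BB^\dagger$ for a $D\times r$ partial isometry $B$. Let $\cF$ consist of the channels $\Phi_{BB^\dagger,u,u'}$, with $B$, $u$ and $u'$ ranging over $0.01$-nets. Rounding to the nets changes the probability of the measurement outcome by at most $0.02$, and the prepared state by at most $0.01$ in trace distance. So Lemma~\ref{lem:swap} applies. By Proposition~\ref{prop:net}, $\log|\cF|\le(2Dr+4D)\log201\le64D^2/K$.
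\end{proof}

\subsection{An attack on tamper detection}

\begin{thm}\label{thm:detattack}
For every integer $0\le h\le n$, there is a family $\cF$ of channels of output entropy at least $h$, with $\log\log|\cF|\le n+h+6$, against which no scheme is tamper-detecting with error $2/5$.
\end{thm}

\begin{proof}
Let $r:=2^h$. We use two kinds of channels, both of output entropy at least $h$:
\begin{enumerate}
\item the maps $\rep_{BB^\dagger/r}$, where $B$ is a $D\times r$ isometry;
\item conjugations by unitaries of the form $I+2B_1B_2^\dagger$, where $B_1,B_2$ are $D\times2r$ contractions.
\end{enumerate}
The second kind includes every unitary $L$ with $\rank(L-I)\le2r$. Let $\cF$ be obtained from $0.01$-nets of the admissible $B$ and of the admissible pairs $(B_1,B_2)$. Then $|\cF|\le201^{2Dr}+201^{8Dr}\le2^{64Dr}$. Each of the above channels is approximated by a member of $\cF$ to within trace distance $0.04$ on every state.

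Given a scheme, pick two messages $s,s'$ with $\rank P_s\le\rank P_{s'}$. If $\rank P_{s'}\ge r$, use a channel of the first kind with $B$ mapping into the range of $P_{s'}$. Then $s$ decodes to $s'$ with probability at least $1/2$.

Otherwise, the ranges of $P_s$ and $P_{s'}$ span at most $2r$ dimensions. Choose a unitary $L$ that maps the first range into the second and is the identity on the orthogonal complement of their span. Then $L^\dagger M_{s'}L\succeq P_s/2$, so by \eqref{eq:P} the message $s$ decodes to $s'$ with probability at least $0.49$.

In both cases, some member of $\cF$ causes a wrong message to be accepted with probability at least $0.45$.
\end{proof}

\subsection{Instantiation for circuits}

A circuit of size $g$ applies at most $g$ arbitrary two-qubit unitaries to the codeword and to ancillas initialized to $\ket0$. It then outputs $n$ designated qubits.

\begin{coro}
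For $0<\alpha\le2$, the capacity of non-malleable coding against circuits of size $2^{\alpha n}$ is $\min\{1,2-\alpha\}$.
\end{coro}

\begin{proof}
A circuit of size $g\ge n$ needs at most $4g$ wires, so it has one of at most $(4g)^{3g}$ layouts. Rounding each gate to an $(\eps/g)$-net changes the channel by at most $2\eps$ in diamond norm. It leaves a family with $\log|\cF|=O(g\log(g/\eps))$, to which Theorem~\ref{thm:exist} applies.

Conversely, any unit vector $v\in\sC$ can be prepared from $\ket{0^n}$ with $O(D)$ gates~\cite{SBM}. So $O(D)$ gates suffice to flip a flag qubit controlled on $\proj v$. Doing this for each vector of an orthonormal basis of the range of $P$ records the measurement $\{P,I-P\}$ in the flag. Preparing $u$ and $u'$ and swapping them under the control of the flag takes another $O(D)$ gates. The channel of Lemma~\ref{lem:swap} therefore has size $O(2^{2n-k})$.
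\end{proof}

\section{Coding against quantum advice}\label{sec:advice}

\begin{defn}
A \emph{processor with $S$ qubits of advice} is a channel $\Phi$ from $\sC\otimes\sA$ to $\sC$, where $\dim\sA=2^S$. A scheme is non-malleable against $\Phi$ if it is non-malleable against the family of all channels $\Phi_\tau(X):=\Phi(X\otimes\tau)$, where $\tau$ ranges over the states on $\sA$.
\end{defn}

The processor is fixed before the code is chosen, whereas $\tau$ may depend on the code arbitrarily. A net of all advice states would be far too large for Theorem~\ref{thm:exist}. We instead treat the advice register as a matrix coefficient and use matrix concentration. Matrix-valued inequalities serve a similar purpose in the lower bounds of~\cite{KPP,LMW}.

\subsection{Existence of coding schemes}

We use Construction~\ref{constr} with $T=D/K$. Thus $\sC=\sM\otimes\sG$ and $V=U$, and the decoder never rejects. The classical counterpart of this scheme decodes with a random function and encodes with a random preimage. Its analysis in~\cite{CG2}, following~\cite{DW}, separates the fixed points of the tampering function and then splits the domain in two to gain independence. Equation~\eqref{eq:split} below is a quantum version of these two steps.

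\begin{thm}\label{thm:advice}
Let $\Phi$ be a processor with $S$ qubits of advice, let $\eps\in(0,1/2)$, and suppose that
\begin{equation}\label{eq:adv}
\eps^2\,4^{\,n-k}\ge C\,(S+2^{4k}+n).
\end{equation}
With probability at least $1/2$, Construction~\ref{constr} with $T=2^{n-k}$ is non-malleable against $\Phi$ with error $\eps$. For classical messages, the term $2^{4k}$ may be replaced by $2^k$.
\end{thm}

All the probability in the proof comes from one estimate. In it, $U$ stands for $U\otimes I$.

\begin{lem}\label{lem:matrix}
Let $\sC=\sM\otimes\sG$ have dimension $D=KT\ge2$, and let $X$ be a Hermitian contraction on $\sC\otimes\CC^d$. For a Haar-random unitary $U$ on $\sC$ and all $t>0$,
\[
\Pr\Big[\,\Big\|\frac1T\Tr_\sG(U^\dagger XU)-I_\sM\otimes\frac1D\Tr_\sC X\Big\|\ge t\Big]\le2Kd\,\exp(-T^2t^2/16).
\]
\end{lem}

\begin{proof}
Let $F(U):=\Tr_\sG(U^\dagger XU)/T$. Its mean is $I_\sM\otimes\Tr_\sC X/D$. It does not depend on the phase of $U$, so we may sample $U$ from $\mathrm{SU}(D)$ and apply Theorem~\ref{thm:ht}.

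Put $X':=U^\dagger XU$, and let $B(H):=\Tr_\sG(X'H)$ for operators $H$ on $\sC$. For Hermitian $H$, the derivative of $F$ along $Ue^{ixH}$ is $i(B(H)-B(H)^\dagger)/T$. Its square is at most
\[
\frac{2}{T^2}\big(B(H)B(H)^\dagger+B(H)^\dagger B(H)\big).
\]
We sum this over a Hilbert--Schmidt orthonormal basis of all Hermitian matrices, which can only overestimate the sum over the traceless ones. Since $B$ is linear, the sum is the same for every orthonormal basis of the complex matrices. So we may use the matrix units $H=\ket{a,j}\bra{a',j'}$, where $a,a'$ index $\sM$ and $j,j'$ index $\sG$. For these, $B(H)=\bra{j'}X'\ket{a,j}\bra{a'}$, and therefore
\[
\sum_HB(H)B(H)^\dagger=K\Tr_\sG(X'^2)\preceq DI,\qquad
\sum_HB(H)^\dagger B(H)=I_\sM\otimes\Tr_\sC(X'^2)\preceq DI .
\]
Theorem~\ref{thm:ht} thus applies with $v\le4D/T^2$ and matrix dimension $Kd$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:advice}]
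The ideal channels in Definition~\ref{def:nm} form a convex set, so it suffices to consider pure advice $\ket\tau$. Let $t:=\eps/12$. Let $W\colon\sC\otimes\sA\to\sC\otimes\sE$ be a Stinespring isometry of $\Phi$ with $\dim\sE\le D^22^S$. For operators $Z,Z'$ on $\sG$, define
\[
\Psi[Z,Z'](\rho):=\Tr_\sG\Big[(I\otimes Z')\,U^\dagger\,\Phi_\tau\big(U(\rho\otimes Z/T)U^\dagger\big)\,U\Big].
\]
The channel to be analyzed is $\Psi[I,I]$.

\paragraph{Splitting the pad.}
Let $Q$ range over the $T^2$ Hermitian Pauli operators on $\sG$. For $Q\ne I$, the projectors $Q_\pm:=(I\pm Q)/2$ have rank $T/2$. Put $\Theta_{Q,\pm}:=2\Psi[Q_\pm,Q_\mp]$. Bilinearity gives $\Psi[I,I]-\Psi[Q,Q]=\Theta_{Q,+}+\Theta_{Q,-}$. Averaging over $Q$, we obtain
\begin{equation}\label{eq:split}
\Psi[I,I]=\Psi_0+\frac1{T^2}\sum_{Q\ne I}(\Theta_{Q,+}+\Theta_{Q,-}),
\qquad\Psi_0:=\frac1{T^2}\sum_Q\Psi[Q,Q].
\end{equation}
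We show that, simultaneously for all $\tau$, the map $\Psi_0$ is close to a multiple of the identity and each $\Theta_{Q,\pm}$ is close to a map with constant output.

\paragraph{The term $\Psi_0$.}
The channel $X\mapsto U^\dagger\Phi_\tau(UXU^\dagger)U$ has Kraus operators $L_i=(U^\dagger\otimes\bra i)W(U\otimes\ket\tau)$. Expand $L_i=\sum_PL_{i,P}\otimes P$ in the Pauli operators $P$ on $\sG$. Then
\[
\Psi[Q,Q](\rho)=\sum_{i,P}\chi(P,Q)\,L_{i,P}\,\rho\,L_{i,P}^\dagger,
\]
where $\chi(P,Q)$ is $1$ if $P$ and $Q$ commute and $-1$ otherwise. Averaging over $Q$ keeps only $P=I$, and $L_{i,I}=\Tr_\sG L_i/T$. Consequently,
\[
\Psi_0(\rho)=\Tr_\sE[Y\rho Y^\dagger],\qquad Y:=\widehat W(I_\sM\otimes\ket\tau),\qquad\widehat W:=\frac1T\Tr_\sG(U^\dagger WU).
\]
Apply Lemma~\ref{lem:matrix} to the Hermitian contraction $\left(\begin{smallmatrix}0&W^\dagger\\W&0\end{smallmatrix}\right)$ on $\sC\otimes(\sA\oplus\sE)$, and look at the lower left block. Except with probability $2K\,2^{S+2n+1}\exp(-T^2t^2/16)$, we have
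\[
\|\widehat W-I_\sM\otimes\Tr_\sC W/D\|\le t .
\]
In that event, for every $\tau$, the contraction $Y$ is within $t$ of $I\otimes\ket e$, where $\ket e:=(\Tr_\sC W/D)\ket\tau$. Hence $\dn{\Psi_0-p\cdot\id}\le2t$ with $p:=\|e\|^2\le1$.

\paragraph{The terms $\Theta_{Q,\pm}$.}
By symmetry, consider $\Theta:=\Theta_{Q,+}$. Let $\sG_\pm$ be the range of $Q_\pm$. Replace $U$ by $U(U_+\oplus I)$, where $U_+$ is an independent Haar-random unitary on $\sM\otimes\sG_+$. This does not change the distribution of the code. Condition on $U$, and define a completely positive, trace non-increasing map from $\sM\otimes\sG_+\otimes\sA$ to $\sM$ by
\[
\Lambda(X):=\Tr_\sG\big[(I\otimes Q_-)\,U^\dagger\,\Phi(UXU^\dagger)\,U\,(I\otimes Q_-)\big].
\]
This map does not depend on $U_+$. Since $U_+\oplus I$ acts trivially on $\sM\otimes\sG_-$, we have
\[
\Theta(\rho)=\Lambda\Big(U_+\Big(\rho\otimes\frac{I}{T/2}\Big)U_+^\dagger\otimes\proj\tau\Big).
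\]
Let $\gamma_{Q,+}:=\Lambda\big(\frac I{D/2}\otimes\proj\tau\big)\succeq0$. For a Hermitian contraction $X$ on $\sR\otimes\sM$, let $\widetilde X:=(\id_\sR\otimes\Lambda^\dagger)(X)$, which is again a Hermitian contraction. Then
\[
\big(\id_\sR\otimes(\Theta-\rep_{\gamma_{Q,+}})^\dagger\big)(X)=\bra\tau\Delta(X)\ket\tau,
\]
where
\[
\Delta(X):=\frac{\Tr_{\sG_+}(U_+^\dagger\widetilde XU_+)}{T/2}-I_\sM\otimes\frac{\Tr_{\sM\otimes\sG_+}\widetilde X}{D/2}.
\]
The operator $\Delta(X)$ is linear in $X$ and does not involve $\tau$. Apply Lemma~\ref{lem:matrix} on $\sM\otimes\sG_+$, with $\CC^d=\sR\otimes\sA$, to each $X$ in a $1/2$-net of the Hermitian contractions. The net has at most $5^{K^4}$ elements. So, except with probability
\[
5^{K^4}\cdot2K^22^S\exp(-T^2t^2/64),
\]
we have $\|\Delta(X)\|\le2t$ for all Hermitian contractions $X$. By the dual form of the diamond norm, this gives $\dn{\Theta-\rep_{\gamma_{Q,+}}}\le2t$ for every $\tau$.

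\paragraph{Conclusion.}
There are fewer than $2T^2$ terms $\Theta_{Q,\pm}$. By \eqref{eq:adv}, the failure probabilities sum to at most $1/2$. If none of the failures occurs, then \eqref{eq:split} shows that for every $\tau$, the channel $\Psi[I,I]$ is within $2t+4t=6t$ of $p\cdot\id+\rep_\gamma$. Here $\gamma:=T^{-2}\sum_{Q\ne I}(\gamma_{Q,+}+\gamma_{Q,-})\succeq0$. Proposition~\ref{prop:complete} bounds the error by $12t=\eps$.

For classical messages, replace the diamond norm by the smaller seminorm
\[
\Xi\mapsto\max_s\sum_y\big|\bra y\,\Xi(\proj s)\,\ket y\big| .
\]
This is at most the maximum of $\|\Xi^\dagger(X)\|$ over the $2^K$ diagonal sign matrices $X$. These matrices replace the net of size $5^{K^4}$. The rest of the argument, including the proof of Proposition~\ref{prop:complete}, is unchanged.
\end{proof}

\subsection{An attack with quantum advice}

\begin{thm}\label{thm:advattack}
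For $1\le k\le n$, there is a processor with $O(n\,4^{n-k})$ qubits of advice against which every scheme for classical messages of length at least $k$ has non-malleability error greater than $2/5$.
\end{thm}

\begin{proof}
We approximate the channel of Lemma~\ref{lem:swap} using the density matrix exponentiation of Lloyd, Mohseni and Rebentrost~\cite{LMR}. Let $r:=2D/K$ and $m:=\lceil Cr^2\rceil$. The advice consists of the integer $j:=\rank P\le r$, the states $u$ and $u'$, and $m$ copies of the state $P/j$. This is $O(nr^2)$ qubits.

The processor prepares a flag qubit in the state $\ket+$ and sets $\theta:=\pi j/m$. For each copy of $P/j$, it applies $\exp(-i\theta\,\proj1\otimes\mathrm{SWAP})$ to the flag, the codeword and the copy, and then discards the copy. By Taylor expansion, one such step equals
\[
X\mapsto X-i\theta\,[\,\proj1\otimes P/j,\ X\,]
\]
up to $O(\theta^2)$ in diamond norm. The same is true of conjugation by $\exp(-i\theta\,\proj1\otimes P/j)$. So the $m$ steps implement the controlled reflection $\exp(-i\pi\,\proj1\otimes P)$ with error $O(m\theta^2)=O(r^2/m)$.

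Measuring the flag in the basis $\ket\pm$ now performs the measurement $\{I-P,P\}$ up to that error, and the processor outputs $u$ or $u'$ accordingly. For large $C$, the error is at most $0.05$.
\end{proof}

For $S=2^{\alpha n}$, condition \eqref{eq:adv} holds with exponentially small $\eps$ at every rate below $\min\{1/3,1-\alpha/2\}$. Its variant for classical messages holds at every rate below $\min\{2/3,1-\alpha/2\}$. Theorem~\ref{thm:advattack} rules out every rate above $1-\alpha/2$. This proves Theorem~\ref{thm:i3}.

\appendix
\section{Useful tools}

We begin with the standard volume bound for nets.

\begin{prop}\label{prop:net}
Every subset of the unit ball of an $m$-dimensional real normed space contains a $\zeta$-net of itself with at most $(1+2/\zeta)^m$ elements. The norm of a linear map is at most twice its maximum on a $1/2$-net of the unit ball or sphere. The norm of a Hermitian matrix $H$ is at most twice the maximum of $|\bra zH\ket z|$ on a $1/4$-net of the unit sphere.
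\end{prop}

Distances and Lipschitz constants on the unitary group refer to $\|\cdot\|_2$.

\begin{prop}[{\cite[Corollary~17]{MM}}]\label{prop:conc}
There is an absolute constant $c_0>0$ such that, for every $L$-Lipschitz real function $f$ of a Haar-random $D\times D$ unitary and every $t>0$,
\[
\Pr[f\ge\E f+t]\le\exp(-c_0Dt^2/L^2).
\]
\end{prop}

Consequently, with $c_1:=c_0/4$, every closed set $\mathcal A$ of unitaries of measure at least $1/2$ satisfies
\begin{equation}\label{eq:blow}
\Pr[\operatorname{dist}(U,\mathcal A)>t]\le2\exp(-c_1Dt^2)\qquad\text{for all }t>0.
\end{equation}
To see this, let $m$ be the mean of the $1$-Lipschitz function $f=\operatorname{dist}(\cdot,\mathcal A)$. Applying the proposition to $-f$ gives $1/2\le\exp(-c_0Dm^2)$. If $t<2m$, the right side of \eqref{eq:blow} is therefore at least $1$. If $t\ge2m$, apply the proposition to $f$ with deviation $t/2$.

The next statement is \cite[Theorem~1.1]{HT} specialized to $\mathrm{SU}(D)$, whose Ricci curvature in the Hilbert--Schmidt metric is $D/2$~\cite[Appendix~F]{AGZ}.

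\begin{thm}\label{thm:ht}
Let $F$ be a smooth function from $\mathrm{SU}(D)$ to the $m\times m$ Hermitian matrices. Suppose that $\|\sum_j(\partial_jF)^2\|\le v$ at every point, where the derivatives are taken along an orthonormal basis of the tangent space. Then, under the Haar measure,
\[
\Pr[\|F-\E F\|\ge t]\le2m\exp\big(-Dt^2/(4v)\big).
\]
\end{thm}

The following estimate explains why the pad makes perturbations of low rank harmless.

\begin{prop}\label{prop:gamma}
For operators $Y,Y'\colon\sM\otimes\sG\to\sH\otimes\sH'$, define
\[
\Gamma(Y,Y')(\rho):=\Tr_{\sH'}[Y(\rho\otimes I/T)Y'^\dagger],\qquad w(Y):=\min\{\|Y\|,\ \|Y\|_2/\sqrt T\}.
\]
Then $\dn{\Gamma(Y,Y')}\le w(Y)\,w(Y')$. In particular, for isometries $V$ and $V'$,
\begin{equation}\label{eq:enc}
\dn{\enc_V-\enc_{V'}}\le2\|V-V'\|_2/\sqrt T .
\end{equation}
\end{prop}

\begin{proof}
Let $\phi$ purify $I/T$. On input $\ket\psi\bra{\psi'}$, the map $\id\otimes\Gamma(Y,Y')$ outputs a partial trace of $\ket y\bra{y'}$, where $y:=Y(\psi\otimes\phi)$ and $y':=Y'(\psi'\otimes\phi)$. If $\psi_\sM$ is the marginal of $\psi$ on $\sM$, then
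\[
\|y\|^2=\Tr[Y^\dagger Y(\psi_\sM\otimes I/T)]\le w(Y)^2,
\]
and likewise for $y'$. For \eqref{eq:enc}, write $\enc_V-\enc_{V'}=\Gamma(V-V',V)+\Gamma(V',V-V')$.
\end{proof}

Finally, it is enough to analyze the branch in which the decoder accepts.

\begin{prop}\label{prop:complete}
Let $\Psi_{\rm acc}$ be a completely positive, trace non-increasing map on $\sM$, and let
\[
\Psi(\rho):=\Psi_{\rm acc}(\rho)+\big(\Tr\rho-\Tr\Psi_{\rm acc}(\rho)\big)\proj\perp .
\]
Suppose that $\dn{\Psi_{\rm acc}-p\cdot\id-\rep_\gamma}\le b$, where $p\in[0,1]$ and $\gamma\succeq0$. Then $\frac12\dn{\Psi-p\cdot\id-(1-p)\rep_\omega}$ is at most $2b$ for some state $\omega$, and at most $b+\Tr\gamma$ for $\omega=\proj\perp$.
\end{prop}

\begin{proof}
Let $\gamma'=a\gamma$ with $a\in[0,1]$ and $p+\Tr\gamma'\le1$. Choose a state $\omega$ with
\[
(1-p)\,\omega=\gamma'+(1-p-\Tr\gamma')\proj\perp .
\]
Put $\Xi:=\Psi_{\rm acc}-p\cdot\id-\rep_{\gamma'}$. The map $\Psi-p\cdot\id-(1-p)\rep_\omega$ sends $\rho$ to $\Xi(\rho)-\Tr(\Xi(\rho))\proj\perp$. Half of its diamond norm is therefore at most $\dn\Xi\le b+\Tr(\gamma-\gamma')$.

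Taking $a=0$ proves the second claim. For the first, evaluating the hypothesis on a basis state and taking traces gives $p+\Tr\gamma\le1+b$. So the largest admissible $a$ satisfies $\Tr(\gamma-\gamma')\le b$.
\end{proof}

\end{document}
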